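\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Level sets of quaternionic Lelong numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the quaternionic analogue of Siu's theorem: the upper level sets of
the Lelong numbers of a quaternionic plurisubharmonic function, or of a closed
positive current, are locally finite unions of quaternionic affine subspaces.
\end{abstract}

\maketitle

\section{Introduction}

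Many applications of pluripotential theory to complex geometry rest on a
theorem of Siu (\cite{Siu74}): given a plurisubharmonic function or a closed
positive current on an open set of $\mathbb{C}^n$, the points where its Lelong
number is at least $c>0$ form an analytic set. The basic example is $\log|f|$
with $f$ holomorphic, whose Lelong number is the order of vanishing of $f$.
The proof goes in the opposite direction, and produces holomorphic functions
from a plurisubharmonic one by $L^2$ estimates.

Pluripotential theory also exists over the quaternions. Plurisubharmonic
functions on $\HH^n$ were introduced by Alesker (\cite{Ale03}) and by Henkin,
and closed positive currents and their Lelong numbers were studied by Wan and
Wang (\cite{WW17}). This theory underlies the work on the quaternionic
Monge--Amp\`ere equation (\cite{AV10}, \cite{DS23}, \cite{GTV26}). Our subject
is the quaternionic form of Siu's theorem.

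We treat the flat, projective and hyperbolic geometries together. For
$\kappa\in\mathbb{R}$, their metrics are given near the origin of the right
vector space $\HH^n$ by
$$g_\kappa(X,X)=\frac{|X|^2}{\rho}-\frac{\kappa\,|\xi^*X|^2}{\rho^2}\,,
\qquad \rho=1+\kappa|\xi|^2 .$$
A \emph{quaternionic space form} is a Riemannian manifold $M$ with a
quaternionic structure, locally isomorphic to one of these models. A
\emph{normal chart} at $x\in M$ is an isomorphism of a neighbourhood of $x$
with a ball centred at $0$ in the model, sending $x$ to $0$. A \emph{line} is
a connected totally geodesic quaternionic submanifold of real dimension $4$.

\begin{defi}
An upper semicontinuous, locally integrable function
$u:M\to[-\infty,\infty)$ is plurisubharmonic if its restriction to each line
is subharmonic or identically $-\infty$. Its Lelong number at $x$ is
$$\nu(u,x)=\lim_{r\to0}\ r^2\cdot
\big(\text{mean of }-u\text{ on the sphere }S(x,r)\big),$$
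and we put $E_c(u)=\{x\,,\ \nu(u,x)\geq c\}$.
\end{defi}

The model singularity is now $-|\xi|^{-2}$. There is no algebra of
quaternionic holomorphic functions, so the complex proof has no counterpart.
The closest results come from the study of tangents by Harvey and Lawson
(\cite{HL18}, \cite{HL17}). For a large class of fully nonlinear inequalities,
they proved that the tangents to subsolutions are radial, and deduced that the
sets $E_c$ are discrete. The quaternionic case falls outside this class: they
showed that the tangent
$$u_x(\xi)=\lim_{r\to0}r^2u(x+r\xi)$$
exists, but it need not be radial, and $E_c$ need not be discrete. Chu
(\cite{Chu21}) then obtained dimension bounds and rectifiability for the
singular strata. To our knowledge, nothing more was known about the structure
of $E_c$, for functions or for currents.

For the curved models, we rely on a device used by Duchemin (\cite{Duc06}) to extend a
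quaternionic structure through the conformal infinity of a
quaternionic-K\"ahler metric. A quaternionic connection can be modified by a
tensor $a^{\theta}$, with $\theta$ a multiple of $d\rho/\rho$, without changing
the quaternionic structure, and this removes or creates a pole along
$\{\rho=0\}$. With $\rho=1+\kappa|\xi|^2$, it turns the
equations of the three models into flat ones. In flat space, the Riesz
decomposition on each line through a singular point
shows that the tangent bounds the function on a whole
ball. The singularities of the tangent are therefore singularities of the
function itself, and this leads to the following theorem.

\begin{thm}\label{thm functions}
Let $u$ be a plurisubharmonic function on a quaternionic space form $M$, let
$x\in M$ and $c>0$. In a normal chart at $x$, let $u_x$ be the tangent of $u$,
a plurisubharmonic function on flat $\HH^n$. Then:
\begin{itemize}
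\item[(i)] $E_c(u_x)$ is a finite union of quaternionic linear subspaces.
\item[(ii)] $E_c(u)$ coincides with $E_c(u_x)$ in a neighbourhood of $x$.
\item[(iii)] $\nu(u,\xi)\geq\nu(u_x,\xi)$ in the chart, and the difference
tends to $0$ with $\xi$.
\end{itemize}
In particular, $E_c(u)$ is locally a finite union of totally geodesic
quaternionic submanifolds. If $M$ is compact, it is a finite union of compact
immersed ones.
\end{thm}

The proof also applies to quasi-plurisubharmonic functions and to the
plurisubharmonic sections of \cite{Ale12}, see Definition \ref{def almost}.
Every finite union of proper affine subspaces of $\HH^n$ is a set $E_c$, so the
description cannot be improved. Statements (ii) and (iii) have no complex
analogue, since a complex curve need not contain its tangent line.

Theorem \ref{thm functions} implies the corresponding result for currents of
any dimension. The definitions are recalled in section \ref{sec currents}.

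\begin{thm}\label{thm currents}
Let $T$ be a closed positive current of quaternionic dimension $k$,
$1\leq k\leq n-1$, on an open set $D\subset\HH^n$. Then:
\begin{itemize}
\item[(i)] For $c>0$, the set $E_c(T)$ is locally a finite union of
quaternionic affine subspaces of dimension at most $k$.
\item[(ii)] $T=\sum_j\lambda_j[Y_j]+T_0$, where $\lambda_j>0$, the $Y_j$ are
at most countably many components of intersections of $D$ with affine
subspaces of dimension $k$, and $T_0$ is a closed positive current whose sets
$E_c(T_0)$ have dimension less than $k$.
\item[(iii)] $T$ has a unique tangent cone at each point.
\end{itemize}
\end{thm}

Part (ii) is the analogue of Siu's decomposition. Part (iii) is false over
$\mathbb{C}$, by examples of Kiselman and Blel (\cite{Kis91}, \cite{Ble93}).

Section 2 describes the effect of a change of connection and reduces the
problem to flat space. In section 3, we prove the inequality between a function
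and its tangent, and deduce that Lelong numbers propagate along lines. Section
4 contains the proof of Theorem \ref{thm functions}, by a dimension reduction
in the manner of Federer (\cite{Fed70}). In section 5, we prove Theorem
\ref{thm currents} with a quaternionic version of Skoda's potential
(\cite{Sko72}).

\section{Plurisubharmonic functions on space forms}

This section relates the Hessians of two quaternionic connections, and defines
the class of functions on $\HH^n$ with which we work afterwards.

\subsection{Change of connection}

Let $(I_1,I_2,I_3)$ be a local basis of a quaternionic structure and let
$I_0=1$. On $\HH^n$, the $I_i$ are, up to sign, the right multiplications by
$i$, $j$ and $k$, and $\nabla^0$ is the flat connection. If $\nabla$ is a
torsion-free quaternionic connection and $\theta$ is a $1$-form, then
$\nabla+a^\theta$ is another one (\cite{Sal86}, \cite[Lemma 2.1]{Duc06}), where
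$$a^\theta_XY=\theta(X)Y+\theta(Y)X-\sum_{i=1}^3
\big(\theta(I_iX)I_iY+\theta(I_iY)I_iX\big).$$
For a function $w$ and $1$-forms $\alpha,\alpha'$, define the quadratic forms
$$L^\nabla w\,(X)=\sum_{i=0}^3\nabla dw(I_iX,I_iX),\qquad
(\alpha\cdot\alpha')(X)=\sum_{i=0}^3\alpha(I_iX)\alpha'(I_iX).$$
The first is the Levi form of \cite[Proposition 2.2]{Duc06}. We write $L^0$ for
$L^{\nabla^0}$. If $\nabla$ is the Levi-Civita connection of a space form and
$X$ is tangent to a line $\ell$, then $L^\nabla w(X)=|X|^2\Delta_\ell w$.

\begin{lm}\label{lm change}
If $\rho>0$ and $\hat\nabla=\nabla+a^{-d\rho/2\rho}$, then
$$L^{\hat\nabla}w=\rho\,L^\nabla(w/\rho)-\rho\,w\,L^\nabla(1/\rho).$$
\end{lm}

\begin{proof}
Put $P=\sum_{i=0}^3\theta(I_iX)I_iX$. For $Y=I_jX$, one has
$a^\theta_YY=4\theta(Y)Y-2P$, and the sum of these four vectors is $-4P$.
Hence $L^{\nabla+a^\theta}w=L^\nabla w+4\,\theta\cdot dw$. It remains to take
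$\theta=-d\rho/2\rho$ and to compare with
$L^\nabla(hw)=hL^\nabla w+2\,dh\cdot dw+wL^\nabla h$ for $h=1/\rho$.
\end{proof}

\subsection{The models}

For $\kappa<0$, the first assertion below is \cite[Lemma 2.2]{Duc06}, up to the
normalization of the $1$-form.

\begin{lm}\label{lm model}
The Levi-Civita connection of $g_\kappa$ is
$\nabla=\nabla^0+a^{-d\rho/2\rho}$, with $\rho=1+\kappa|\xi|^2$. The totally
geodesic quaternionic submanifolds of $g_\kappa$ are the open subsets of
quaternionic affine subspaces, and
\begin{equation}\label{eq conj}
\rho\,L^0(w/\rho)=L^\nabla w-8\kappa\,w\,g_\kappa .
\end{equation}
\end{lm}

\begin{proof}
For $\theta=-d\rho/2\rho$, one has
$a^\theta_XY=-\frac\kappa\rho(X\,\xi^*Y+Y\,\xi^*X)$. If $X$ is a constant
vector field, then $Y.\,g_\kappa(X,X)$ and $2g_\kappa(a^\theta_YX,X)$ are both
equal to
$$-\frac{2\kappa}{\rho^2}\Big(|X|^2\re(\xi^*Y)+\re(X^*Y\,\xi^*X)\Big)
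+\frac{4\kappa^2}{\rho^3}|\xi^*X|^2\re(\xi^*Y).$$
So $\nabla$ is metric. The vector $a^\theta_XY$ lies in the quaternionic span
of $X$ and $Y$, which gives the second assertion. Finally
$L^0(1/\rho)=-8\kappa\,g_\kappa/\rho$, and (\ref{eq conj}) follows from Lemma
\ref{lm change}.
\end{proof}

\subsection{Local description}

Formula (\ref{eq conj}) has a term of order zero, so we enlarge the class of
functions. By a \emph{$K$-supersolution} on a line, we mean a lower
semicontinuous function which is superharmonic for the operator $\Delta-K$ in
the sense of potential theory, or identically $+\infty$.

\begin{defi}\label{def almost}
A locally integrable, upper semicontinuous function $u$ on $M$ is almost
plurisubharmonic if, near each point, there are constants $C$ and $K\geq0$ such
that $w=C-u$ is non-negative and is a $K$-supersolution on each line.
\end{defi}

This class contains the plurisubharmonic functions, their sums with smooth
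functions, and the functions satisfying $\Delta_\ell u\geq8\kappa u$ on each
line, which represent the plurisubharmonic sections of \cite{Ale12}. We prove
Theorem \ref{thm functions} for all almost plurisubharmonic functions.

For an open set $U$ of flat $\HH^n$, let $\Scal_K(U)$ be the set of locally
integrable, lower semicontinuous functions $U\to[0,\infty]$ that are
$K$-supersolutions on each line. This set increases with $K$. By Fubini's
theorem, $w\in\Scal_K(U)$ satisfies $L^0w\leq Kw\,g_0$ in the sense of
distributions. Conversely, a locally integrable $w\geq0$ with $L^0w\leq0$
agrees almost everywhere with an element of $\Scal_0(U)$, the increasing limit
of its regularizations by radial kernels.

Let $u$ and $w=C-u$ be as in Definition \ref{def almost}. In a normal chart at
$x$, put
$$\hat w=w/\rho .$$
By Lemma \ref{lm model}, $\hat w\in\Scal_K(B_R)$ for some new constant $K$ and
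some ball $B_R$. Both $K$ and $R$ can be chosen locally independent of $x$.

\section{Tangent functions}

We first study a supersolution on one line, then on all the lines through a
point. Computing the tangent line by line is an idea of Harvey and Lawson
(\cite{HL17}). What we add is inequality (\ref{eq minorant}) and its
consequences.

\subsection{The pole on a line}

Let $G(r)$ be the Green function of $K-\Delta$ on the ball of radius $R$ in
$\mathbb{R}^4$, with pole at the centre, normalized by $r^2G(r)\to1$ as
$r\to0$. It is positive and decreasing, it equals $r^{-2}-R^{-2}$ if $K=0$, and
in general
\begin{equation}\label{eq G}
r^2G(r)=1+O(r^2|\log r|).
\end{equation}

\begin{lm}\label{lm line}
Let $v\geq0$, $v\not\equiv\infty$, be a $K$-supersolution on this ball, and let
$M_v(r)$ be its mean on the sphere of radius $r$. Then $M_v(r)/G(r)$ is
non-decreasing. If $m$ is its limit at $r=0$, then $v\geq mG$.
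\end{lm}

\begin{proof}
By the Riesz decomposition, $v=h+\int G(\cdot,\eta)\,d\mu(\eta)$, where
$h\geq0$ solves $\Delta h=Kh$, the kernel $G(\cdot,\eta)$ is the Green function
with pole at $\eta$, and $\mu\geq0$. Let $J$ be the regular radial solution
with $J(0)=1$. It is non-decreasing. The mean of $h$ is $h(0)J(r)$, and the
mean of $G(\cdot,\eta)$ is $J(\min(r,|\eta|))\,G(\max(r,|\eta|))$. After
division by $G(r)$, each of these is non-decreasing in $r$, and tends to $0$
with $r$ except when $\eta=0$. Hence $m=\mu(\{0\})$ and $v\geq mG$.
\end{proof}

\begin{rem}
Let $w\in\Scal_K(B_R)$, and take $\rho=1/G(|\xi|)$ in Lemma \ref{lm change}.
The connection $\hat\nabla$ has a pole at the origin, and along each line
through the origin $L^{\hat\nabla}(\rho w)=\rho(\Delta w-Kw)\leq0$. The number
$m$ is the value of $\rho w$ at the pole, and Lemma \ref{lm line} is the
minimum principle for $\hat\nabla$.
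\end{rem}

Let now $w\in\Scal_K(U)$ and $B(x,R)\subset U$. The mean $M_w(x,r)$ of $w$ on
$S(x,r)$ is the average, over $\ell\in\HH P^{n-1}$, of the means of $w$ in the
lines $x+\ell$. Since $w$ is locally integrable, Lemma \ref{lm line} applies to
almost all these lines, and gives numbers $m(\ell)$. It follows that
$$N_w(x,r)=M_w(x,r)/G(r)$$
is finite and non-decreasing in $r$, and that the Euclidean density
\begin{equation}\label{eq density}
\Theta(w,x)=\lim_{r\to0}r^2M_w(x,r)=\int_{\HH P^{n-1}}m(\ell)\,d\ell
\end{equation}
exists. It is also the limit of $\frac{2n-1}{2n}r^2$ times the mean of $w$ on
the ball $B(x,r)$. In particular, almost everywhere inequalities between
functions pass to their densities.

\begin{lm}\label{lm usc}
Let $a_j\to a$ in $L^1_{loc}(U)$, with $a_j,a\in\Scal_K(U)$. Let
$z_j\to z\in U$ and $r_j\to0$. Then
$$\limsup\Theta(a_j,z_j)\leq\limsup N_{a_j}(z_j,r_j)\leq\Theta(a,z).$$
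\end{lm}

\begin{proof}
Choose $R$ with $B(z,2R)\subset U$, and let $0<t<R/2$. For $j$ large,
$$N_{a_j}(z_j,r_j)\leq\frac1t\int_t^{2t}N_{a_j}(z_j,s)\,ds .$$
The right-hand side tends to $\frac1t\int_t^{2t}N_a(z,s)\,ds$. Now let $t\to0$.
\end{proof}

\begin{lm}\label{lm pinch}
With the same hypotheses, put $a_j'(\xi)=r_j^2a_j(z+r_j\xi)$. Let $b\geq0$ be
homogeneous of degree $-2$, with mean $\Theta(a,z)$ on the unit sphere. Suppose
that on each ball $a_j'\geq(1-\varepsilon_j)b$ almost everywhere, with
$\varepsilon_j\to0$. Then $a'_j\to b$ in $L^1_{loc}(\HH^n)$.
\end{lm}

\begin{proof}
For $s\leq t$, the mean of $a_j'$ on $S(0,s)$ is at most
$N_{a_j}(z,r_jt)\,r_j^2G(r_js)$. By Lemma \ref{lm usc} and (\ref{eq G}), we get
$\limsup\int_{B_t}a_j'\leq\int_{B_t}b$. So the non-negative function
$a_j'-(1-\varepsilon_j)b$ tends to $0$ in $L^1(B_t)$.
\end{proof}

\subsection{The tangent is a minorant}

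We call \emph{cone} a function $b\in\Scal_0(\HH^n)$ such that
$b(\xi\lambda)=|\lambda|^{-2}b(\xi)$ for all $\lambda\in\HH\setminus\{0\}$. The
map $\xi\mapsto\xi\lambda$ is a similarity of ratio $|\lambda|$ that sends
lines to lines. Therefore a cone satisfies
\begin{equation}\label{eq cone}
\Theta(b,\xi\lambda)=\Theta(b,\xi).
\end{equation}

\begin{prop}\label{prop tangent}
Let $w\in\Scal_K(U)$ and $B(x,R)\subset U$. As $r\to0$, the functions
$r^2w(x+r\xi)$ converge in $L^1_{loc}(\HH^n)$ to a cone $w_x$. One has
$\Theta(w_x,0)=\Theta(w,x)$ and, for almost every $\xi\in B_R$,
\begin{equation}\label{eq minorant}
w(x+\xi)\geq|\xi|^2G(|\xi|)\,w_x(\xi).
\end{equation}
\end{prop}

\begin{proof}
Put $b(\xi)=m(\xi\HH)/|\xi|^2$. By Lemma \ref{lm line}, inequality
(\ref{eq minorant}) holds with $b$ in place of $w_x$. By (\ref{eq density}),
the mean of $b$ on the unit sphere is $\Theta(w,x)$. Lemma \ref{lm pinch} with
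$a_j=w$ then gives the convergence to $b$. The rescaled functions belong to
$\Scal_{Kr^2}$, so $L^0b\leq0$, and $b$ agrees almost everywhere with a cone.
\end{proof}

We record two consequences. By (\ref{eq minorant}),
\begin{equation}\label{eq lower}
\Theta(w,x+\xi)\geq|\xi|^2G(|\xi|)\,\Theta(w_x,\xi)\qquad(0<|\xi|<R).
\end{equation}
By Lemma \ref{lm usc} applied to the rescaled functions,
\begin{equation}\label{eq upper}
\limsup\Theta(w,x+\xi_j)\leq\Theta(w_x,e)\qquad
\text{if }\xi_j\to0\text{ and }\xi_j/|\xi_j|\to e.
\end{equation}

\begin{lm}\label{lm split}
Let $b$ be a cone, invariant under translation by a quaternionic subspace $V$,
and let $z\neq0$. Then $b_z$ is invariant under translation by $V+z\HH$, and
$b(z+\xi)\geq b_z(\xi)$ for almost every $\xi\in\HH^n$.
\end{lm}

\begin{proof}
Invariance under $V$ passes to the limit. Let $\mu\in\HH$ and
$\lambda=1+r\mu$. Then
$$r^2b(z+r\xi)=|\lambda|^2\,r^2\,b\big(z+r(z\mu+\xi\lambda)\big),$$
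and $r\to0$ gives $b_z(\xi)=b_z(\xi+z\mu)$. For the inequality, let
$R\to\infty$ in (\ref{eq minorant}) with $K=0$.
\end{proof}

\subsection{Propagation along lines}

We return to an almost plurisubharmonic function $u$ on a space form, and to
the function $\hat w$ associated with a normal chart at $x$. By Proposition
\ref{prop tangent}, the tangent $u_x$ exists and equals $-\hat w_0$. Thus
$\nu(u_x,\cdot)=\Theta(\hat w_0,\cdot)$. The geodesic spheres about $x$ are
Euclidean spheres, carrying their uniform measures, so $\nu(u,x)$ exists and
equals $\Theta(\hat w,0)$. At the other points of the chart,
\begin{equation}\label{eq compare}
\nu(u,\xi)=\big(1+O(|\xi|^2)\big)\,\Theta(\hat w,\xi),
\end{equation}
locally uniformly in $x$. Indeed, both numbers are computed from means of
non-negative functions on small balls about $\xi$. Near $\xi$, the two metrics,
their volume forms, and the functions $w$ and $\hat w$ agree up to factors
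$1+O(|\xi|^2)$.

\begin{prop}\label{prop line}
Let $\ell$ be a line of $M$. For $x\in\ell$, put $\vartheta(x)=\nu(u_x,e)$,
where $e$ is a non-zero vector tangent to $\ell$ at $x$. Then $\vartheta$ is
constant on $\ell$, and $\nu(u,\cdot)\geq\vartheta$ on $\ell$.
\end{prop}

\begin{proof}
By (\ref{eq cone}), $\vartheta(x)$ does not depend on $e$. In a normal chart at
any of its points, $\ell$ is linear. Let $x\neq y$ belong to a small piece of
$\ell$. By (\ref{eq lower}), (\ref{eq G}) and (\ref{eq compare}) in the chart
at $x$,
\begin{equation}\label{eq step}
\nu(u,y)\geq\big(1-C\,d(x,y)^{3/2}\big)\,\vartheta(x),
\end{equation}
with $C$ independent of $x$ and $y$. Apply this to points $y_j\neq y$ of $\ell$
tending to $y$. By (\ref{eq upper}) and (\ref{eq compare}) in the chart at $y$,
we have $\limsup\nu(u,y_j)\leq\vartheta(y)$. Hence
$$\vartheta(y)\geq\big(1-C\,d(x,y)^{3/2}\big)\,\vartheta(x).$$
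The same holds with $x$ and $y$ exchanged. So $\vartheta$ is locally bounded
and locally H\"older of exponent $3/2$, and is therefore constant. Letting
$x\to y$ in (\ref{eq step}) gives $\nu(u,y)\geq\vartheta$.
\end{proof}

\section{Level sets}

Proposition \ref{prop line} shows that $E_c(u)$ contains the level set of the
tangent. In this section, we prove that it contains nothing else near $x$. The
difficulty is to exclude points that approach $E_c(u_x)$ tangentially.

\subsection{Stability of densities}

In the next statement, both densities are taken at the moving point $z_j$. This
makes it stronger than Lemma \ref{lm usc}.

\begin{prop}\label{prop stable}
Let $b$ be a cone, invariant under translation by a quaternionic subspace $V$,
and let $z\neq0$ be orthogonal to $V$. Let $U$ be a neighbourhood of $z$, and
let $a_j\in\Scal_K(U)$ satisfy
$$a_j\to b\ \text{ in }L^1_{loc}(U),\qquad a_j\geq(1-\varepsilon_j)b\
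\text{ almost everywhere},$$
with $\varepsilon_j\to0$. If $z_j\to z$, then
$\limsup\big(\Theta(a_j,z_j)-\Theta(b,z_j)\big)\leq0$.
\end{prop}

\begin{proof}
We argue by induction on the quaternionic codimension of $V$, which is at least
$1$. After extraction, the upper limit is a limit. Put $V'=V\oplus z\HH$ and
write
$$z_j=v_j+(z+\eta_j)\lambda_j,\qquad v_j\in V,\quad\eta_j\perp V',\quad
\lambda_j\in\HH,$$
so that $v_j\to0$, $\eta_j\to0$ and $\lambda_j\to1$. The substitution
$$a(\xi)\longmapsto|\lambda_j|^2a(v_j+\xi\lambda_j)$$
fixes $b$, and carries the density at $z_j$ to the density at $z+\eta_j$.
Applied to $a_j$, it preserves the hypotheses, with a smaller $U$ and with $2K$
in place of $K$. We may thus assume that $z_j=z+\eta_j$.

If $\eta_j=0$ for infinitely many $j$, the conclusion follows from Lemma
\ref{lm usc}. This is always the case when $V$ has codimension $1$.

Otherwise, put $r_j=|\eta_j|$ and $e_j=\eta_j/r_j$, and extract again so that
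$e_j$ tends to a unit vector $e\perp V'$. Let $a_j'(\xi)=r_j^2a_j(z+r_j\xi)$.
By Lemma \ref{lm split} and the homogeneity of $b_z$,
$$a_j'\geq(1-\varepsilon_j)\,b_z
\qquad\text{and}\qquad\Theta(b,z_j)\geq\Theta(b_z,e_j).$$
Lemma \ref{lm pinch} shows that $a'_j\to b_z$ in $L^1_{loc}$. The cone $b_z$ is
invariant under $V'$, so the induction hypothesis applies to $a_j'$, $b_z$ and
$e_j\to e$. Since $\Theta(a_j,z_j)=\Theta(a'_j,e_j)$, we obtain
$$\lim\big(\Theta(a_j,z_j)-\Theta(b,z_j)\big)\leq
\limsup\big(\Theta(a'_j,e_j)-\Theta(b_z,e_j)\big)\leq0 .\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm functions}}

We prove (iii), then that (i) implies (ii), and finally (i).

\medskip
\emph{Proof of (iii).} At $\xi=0$, the two Lelong numbers are equal. For
$\xi\neq0$, the inequality is Proposition \ref{prop line} for the line through
$0$ and $\xi$ in the chart.

Let now $\xi_j\to0$, put $r_j=|\xi_j|$, and assume after extraction that
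$z_j=\xi_j/r_j$ converges. By Proposition \ref{prop tangent} and (\ref{eq G}),
the functions $a_j(\xi)=r_j^2\hat w(r_j\xi)$ satisfy the hypotheses of
Proposition \ref{prop stable} on $B_2$, with $b=\hat w_0$ and $V=0$. Using
(\ref{eq cone}), we get
$$\limsup\big(\Theta(\hat w,\xi_j)-\Theta(\hat w_0,\xi_j)\big)\leq0 .$$
The density $\Theta(\hat w,\cdot)$ is bounded near $0$ by Lemma \ref{lm usc},
so (\ref{eq compare}) completes the proof.

\medskip
\emph{If (i) holds at $x$ for all $c>0$, then so does (ii).} By (iii),
$E_c(u)$ contains $E_c(u_x)$ in the chart. When $c'$ increases to $c$, the sets
$E_{c'}(u_x)$ decrease, and their intersection is $E_c(u_x)$. They are real
algebraic sets, so by the Noetherian property there is $c'<c$ with
$E_{c'}(u_x)=E_c(u_x)$. By (iii), if $\xi$ is small and $\nu(u,\xi)\geq c$,
then $\nu(u_x,\xi)\geq c'$. Hence $\xi\in E_c(u_x)$.

\medskip
\emph{Proof of (i).} Let $b$ be a cone, invariant under a quaternionic subspace
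$V$. We show by induction on the codimension of $V$ that, for every $c>0$, the
set $E_c(-b)=\{\Theta(b,\cdot)\geq c\}$ is a finite union of linear subspaces.
If $V=\HH^n$, then $b=0$ and this set is empty.

Otherwise, let $z$ be a unit vector orthogonal to $V$. The cone $b_z$ is
invariant under $V'=V\oplus z\HH$. By induction, $E_c(-b_z)$ is a finite union
of linear subspaces $W_i$, and we may replace each $W_i$ by $W_i+V'$. Then
$z+W_i=W_i$, and the inequality of Lemma \ref{lm split} gives
$W_i\subset E_c(-b)$. By the previous step, applied to $-b$ at $z$, the $W_i$
cover $E_c(-b)$ in a neighbourhood of $z$.

The unit sphere of $V^\perp$ is compact. So its intersection with $E_c(-b)$ is
covered by finitely many linear subspaces, which contain $V$ and are contained
in $E_c(-b)$. Since $E_c(-b)$ is invariant under dilations and under $V$, these
subspaces cover $E_c(-b)\setminus V$. Finally $E_c(-b)\cap V$ is either $V$ or
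empty. This proves (i), and hence (ii).

\medskip
It remains to consider the global statement. At each point of $E_c(u)$, take
the maximal germs of totally geodesic quaternionic submanifolds contained in
$E_c(u)$. By (i) and (ii), these germs form a disjoint union of manifolds, whose
natural map to $M$ is a proper totally geodesic immersion with image $E_c(u)$.
If $M$ is compact, this union is compact and has finitely many components.
\qed

\subsection{Examples}

\begin{ex}
Let $Y_1,\dots,Y_m$ be proper affine subspaces of $\HH^n$. The function
$-\sum_jd(\cdot,Y_j)^{-2}$ is plurisubharmonic, and for small $c$ its set $E_c$
is $\bigcup_jY_j$.
\end{ex}

\begin{ex}
On $\HH P^n$, the set $E_c$ of an almost plurisubharmonic function is a finite
union of projective subspaces. On a flat torus with no proper quaternionic
subtorus of positive dimension, it is a finite set. On a compact quaternionic
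hyperbolic manifold, each of its positive-dimensional components comes from a
cocompact lattice acting on a quaternionic hyperbolic subspace.
\end{ex}

\section{Closed positive currents}\label{sec currents}

To each closed positive current we attach a function with proportional Lelong
numbers. Theorem \ref{thm currents} then follows from the previous sections.

\subsection{Definitions}

We use the formalism of \cite{AV10}, which on $\HH^n$ is equivalent to that of
\cite{WW17}. Regard $\HH^n$ as a complex manifold by means of $I_1$. The
operators $\partial$ and $\partial_J=I_2^{-1}\bar\partial I_2$ are anticommuting
differentials, with constant coefficients, on the algebra of $(m,0)$-forms. Put
$\beta=\partial\partial_J|\xi|^2$. On a line $\ell$, one has
$\partial\partial_Jf|_\ell=\frac18(\Delta_\ell f)\,\beta|_\ell$.

A $(2p,0)$-form is \emph{positive} if its restriction to each quaternionic
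subspace $P$ of dimension $p$ is a non-negative multiple of $\beta^p|_P$.
Positivity is preserved by pull-back under quaternionic linear maps, and by
multiplication by a positive $(2,0)$-form (\cite{Ale05}).

A \emph{closed positive current of dimension $k=n-p$} is a positive
$(2p,0)$-form $T$ with distribution coefficients, such that
$\partial T=\partial_JT=0$. Its coefficients are measures, dominated by the
trace measure $\|T\|$ defined by $T\wedge\beta^k=\|T\|\,\beta^n$. By
\cite{WW17}, the ratio $r^{-4k}\|T\|(B(x,r))$ is non-decreasing in $r$. Its
limit at $r=0$ is the Lelong number $\nu(T,x)$, and
$E_c(T)=\{\nu(T,\cdot)\geq c\}$. A \emph{tangent cone} at $x$ is a weak limit,
along a sequence $r\to0$, of the currents $T_r$ with coefficients
$r^{4p}\,T(x+r\xi)$.

Let $Y$ be an affine subspace of dimension $k$, with Lebesgue measure
$\sigma_Y$. Let $z_1,\dots,z_{2p}$ be complex linear coordinates on the normal
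space. The current $[Y]$ is the positive multiple of
$\sigma_Y\,dz_1\wedge\dots\wedge dz_{2p}$ with Lelong number $1$ on $Y$, the
coordinates being chosen so that this form is positive. It is closed.

\subsection{The potential}

Let $B$ be a ball with closure in $D$, and let $\chi\in C^\infty_c(D)$ be
non-negative and equal to $1$ near $\overline B$. Define
$$\Phi(x)=\int\frac{\chi(y)}{|x-y|^{4k+2}}\,d\|T\|(y).$$
Since $4k+2<4n$, this function is locally integrable.

\begin{prop}\label{prop potential}
There are constants $C,C'$ such that $w=\Phi+C'-C|x|^2$ belongs to
$\Scal_0(B)$. Moreover $\Theta(w,x)=c_{n,k}\,\nu(T,x)$ on $B$, where $c_{n,k}>0$
depends only on $n$ and $k$.
\end{prop}

\begin{proof}
On $\HH^n\times\HH^n$, put $s=|x-y|^2$, $\gamma=\partial\partial_Js$ and
$$f=-\frac1{s+\varepsilon}\,,\qquad
F=-\frac1{(2k+1)(s+\varepsilon)^{2k+1}}\,.$$
Since $ds\cdot ds\leq\frac s2L^0s$, we have $L^0f\geq0$, so
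$\partial\partial_Jf$ is positive. As functions of $s$, $F'=(f')^{k+1}$. Since
$(\partial s\wedge\partial_Js)^2=0$, this gives
$$\partial\partial_JF\wedge\gamma^k=(\partial\partial_Jf)^{k+1}.$$

For a form on the product with compact support in $y$, let $\pi_*$ be the
operation that takes the coefficient of $\beta_y^n$ and integrates it in $y$.
It commutes with $\partial$ and $\partial_J$, because the terms containing a
derivative in $y$ integrate to zero. Regard $\chi T$ as a current in the
variable $y$. The component of $\gamma$ involving only $dy$ is $\beta_y$, so
$$\pi_*(\chi F\,T\wedge\gamma^k)=\int\chi F\,d\|T\| .$$
As $T$ and $\gamma$ are closed, we obtain
$$\partial\partial_J\int\chi F\,d\|T\|
=\pi_*\big(\chi T\wedge(\partial\partial_Jf)^{k+1}\big)+R_\varepsilon ,$$
where each term of $R_\varepsilon$ contains a derivative of $\chi$. These
derivatives vanish near $\overline B$, so $R_\varepsilon$ is bounded on $B$
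independently of $\varepsilon$. The first term is positive, as one sees by
restricting the positive current $\chi T\wedge(\partial\partial_Jf)^{k+1}$ to
$\ell\times\HH^n$ for each line $\ell$.

Hence the smooth functions $\Phi_\varepsilon=-(2k+1)\int\chi F\,d\|T\|$ satisfy
$L^0\Phi_\varepsilon\leq8C\,g_0$ on $B$, for some $C$ independent of
$\varepsilon$. They increase to $\Phi$ when $\varepsilon$ decreases to $0$. This
proves the first assertion, with $C'$ chosen so that $w\geq0$.

For the second, fix $x\in B$ and put $\sigma=\chi\|T\|$. By monotonicity,
$\sigma(B(x,t))\leq A\,t^{4k}$ for some $A$ and all $t>0$. Let $\psi(t)$ be the
mean of $|\cdot-\zeta|^{-4k-2}$ on the unit ball, where $|\zeta|=t$. This
function is continuous and decreasing, and $\psi(t)=O(t^{-4k-2})$ at infinity.
The mean of $r^2\Phi$ on $B(x,r)$ equals
$$r^{-4k}\int\psi\Big(\frac{|y-x|}r\Big)\,d\sigma(y)
=\int_0^\infty\frac{\sigma(B(x,rt))}{r^{4k}}\,\big(-d\psi(t)\big).$$
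By dominated convergence, it tends to
$\nu(T,x)\int_0^\infty t^{4k}(-d\psi(t))$, and this integral is finite and
positive.
\end{proof}

\subsection{Proof of Theorem \ref{thm currents}}

\emph{Proof of (i).} The description of $E_c(T)$ follows from Proposition
\ref{prop potential} and Theorem \ref{thm functions} applied to $-w$. At the
points of $E_c(T)$, one has $\|T\|(B(x,r))\geq c\,r^{4k}$. So $E_c(T)$ has
locally finite $4k$-dimensional Hausdorff measure, and the subspaces have
quaternionic dimension at most $k$.

\medskip
\emph{Proof of (ii).} Let $Y$ be a component of the intersection of $D$ with an
affine subspace of dimension $k$. By (i) and connectedness, $E_c(T)$ either
contains $Y$, or meets it in a locally finite union of subspaces of smaller
dimension. Hence $\nu(T,\cdot)$ is equal to $\lambda=\inf_Y\nu(T,\cdot)$ almost
everywhere on $Y$.

We claim that $1_YT=\lambda[Y]$. The local bound
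$\|T\|(B(x,r))\leq A\,r^{4k}$ shows that $1_YT=\tau\sigma_Y$, for a locally
bounded form-valued function $\tau$. By the differentiation theorem for
measures, at $\sigma_Y$-almost every $x$ the currents $T_r$ converge to the
constant form $\tau(x)$ times Lebesgue measure on $T_xY$. This limit is
$\partial$-closed. The normal derivatives $\partial\sigma_Y/\partial z_a$ are
linearly independent, so $dz_a\wedge\tau(x)=0$ for $a=1,\dots,2p$. Thus
$\tau(x)$ is a multiple of $dz_1\wedge\dots\wedge dz_{2p}$. Positivity and the
equality $\nu(T,x)=\lambda$ determine the multiple, and the claim follows.

Let $Y_j$ be the components $Y$ for which $\lambda=\lambda_j$ is positive. By
(i), there are at most countably many. Two of them meet in a set of zero
$\|T\|$-measure, so $\sum_j\lambda_j[Y_j]$ is the restriction of $T$ to their
union. Therefore $T_0=T-\sum_j\lambda_j[Y_j]$ is positive and closed, and gives
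no mass to any affine subspace of dimension $k$. By the claim applied to $T_0$,
no set $E_c(T_0)$ has a component of dimension $k$.

\medskip
\emph{Proof of (iii).} The currents $T_r$ have locally bounded mass, so tangent
cones exist. Let $T'$ be one of them at $x\in B$. We have
$$r^2\Phi(x+r\xi)=\int\frac{\chi(x+r\eta)}{|\xi-\eta|^{4k+2}}\,
d\|T_r\|(\eta).$$
For $\xi$ in a fixed ball, the contribution of $\{|\eta|>t\}$ is $O(t^{-2})$ as
$t\to\infty$, uniformly in $r$. Passing to the limit in the sense of
distributions, we find that
$$w_x(\xi)=\int|\xi-\eta|^{-4k-2}\,d\|T'\|(\eta).$$
The kernel is a non-zero multiple of a fundamental solution of $\Delta^{2p-1}$
on $\mathbb{R}^{4n}$. So $T'\wedge\beta^k$ is determined by $w_x$, and does not
depend on the choice of $T'$.

The group $GL(n,\HH)$ commutes with dilations and preserves closed positive
currents. Hence $T'\wedge(A^*\beta)^k$ does not depend on the choice of $T'$,
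for every $A\in GL(n,\HH)$. The forms $A^*\beta$ fill an open subset of a real
form of $\Lambda^{2,0}$, so their $k$-th powers span $\Lambda^{2k,0}$. This
determines $T'$. \qed

\section{Final remarks}

The difference with the complex case lies in the function $m(\ell)$. On complex
lines, the corresponding number is equal to the Lelong number for almost every
line, so the analogue of (\ref{eq minorant}) contains no angular information.
On quaternionic lines, $m$ is the whole tangent function.

Our proof needs a line through every point in every direction. It therefore
does not apply to a general quaternionic manifold, or even to a curved
hyperk\"ahler manifold, where such lines usually do not exist. Quaternionic
submanifolds of quaternionic-K\"ahler manifolds are totally geodesic
(\cite{Gra69}), so the last conclusion of Theorem \ref{thm functions} still
makes sense there. We do not know whether it holds.

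\end{document}
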